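\documentclass{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ih}{{\hat\imath}}
\newcommand{\jh}{{\hat\jmath}}
\title{Oracle Inequalities for Inference on the Winner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest of $m$ noisy estimates tends to overstate its own mean. Locally simultaneous, zoom, conditional and hybrid inference try to pay only for the selection bias that is present, yet each can overpay by an unbounded factor. We show that the winner's curse can be corrected at its true size. For Gaussian estimates with any known covariance, we construct an interval that is valid in finite samples and whose length is, in probability, of the order of the winner's mean absolute error. This holds at every mean vector, with constants that depend only on the confidence level. For expected length we determine the price of adaptation. With unequal variances it is a factor of order $\log\log m$, which no interval can avoid. With equal variances and arbitrary correlations there is no price: the expected length is within a constant factor of the winner's root mean squared error. Finally, outside a small set of noise levels, a bootstrap correction matches the winner's realized error with leading constant one as the bias grows. The main tool is an exact Stein-type identity, obtained by lowering the winner and following the changes of leader.
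\end{abstract}

\section{Introduction}

Many analyses end by reporting a winner: the best treatment, the subgroup with the largest effect, or the policy with the best empirical score. The winner's estimate is biased upward, so its confidence interval needs a correction. The size of that correction depends on the unknown means. If one candidate stands out, none is needed. If $m$ independent candidates are tied, the bias is about $\sqrt{2\log m}$ standard errors.

Zrnic and Fithian \cite{lsi} introduced locally simultaneous inference to adapt between these extremes, by correcting only over the candidates that might have won. Their method and its successors approach uncorrected inference once the winner is far enough ahead. This leaves the basic question open. \emph{Can a valid method pay, at every parameter, only the order of the error that selection causes there?} Such adaptation is often impossible for confidence intervals, which must also cover at parameters that the data cannot rule out \cite{cailow}.

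We observe $X\sim\cN(\theta,\Sigma)$ in $\R^m$, with $\Sigma$ known, and want to infer $\theta_\ih$, where $\ih=\arg\max_i X_i$. The winner's error is
\[
T=X_\ih-\theta_\ih .
\]
We call a statistic $w$ a \emph{valid correction} at level $\alpha$ if $P_\theta\{T\le w\}\ge1-\alpha$ for all $\theta$. Then $X_\ih-w$ is a lower confidence bound. The upper confidence bound needs no correction (Lemma~\ref{lem:upper}). We prove three kinds of results.

\begin{enumerate}
\item \emph{Adaptation is possible at every parameter.} For any $\Sigma$ there is a valid correction $w_1$, computable in $O(m^2)$ operations, with
\[
P_\theta\{w_1>y\}\le \frac{27\,\E_\theta|T|}{\alpha y}\qquad\text{for all $\theta$ and $y>0$}
\]
(Theorem~\ref{thm:main}). An oracle that knew $\E_\theta|T|$ could use the correction $\E_\theta|T|/\alpha$. The data supply a correction of the same order.

\item \emph{The price in expected length is of order $\log\log m$ in general, and constant for equal variances.} The factor $\log\log m$ can always be achieved (Corollary~\ref{cor:cap}) and is necessary for some $\Sigma$ (Theorem~\ref{thm:lower}). For equal variances and any correlation matrix there is a valid $w_2$ with $\E_\theta w_2\le 16\sqrt{\E_\theta T^2/\alpha}$ for all $\theta$ (Theorem~\ref{thm:equal}).

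\item \emph{At most noise levels the leading constant is one.} Measure everything in units of the largest standard error, and let $B=\E_\theta T$. Outside a set of noise levels of small logarithmic measure, a valid bootstrap correction $w_3$ satisfies $\E_\theta|w_3-T|\lesssim(1+B)^{1/3}\log(e+B)$ (Theorem~\ref{thm:sharp}).
\end{enumerate}

The simplest case shows the main idea. Let $\Sigma=I$ and let $D$ be the gap between the winner and the runner-up. Our key identity says that
\[
\E_\theta\big[(1-e^{-D})(T+1)\big]=1\qquad\text{for every $m$ and every $\theta$.}
\]
So the observable quantity $1/(1-e^{-D})$ is calibrated to the unobservable $T+1$, whatever the means. For general $\Sigma$ the gap is replaced by a discounted travel time. We lower the winner, let the lead pass from one candidate to the next, and stop when two leaders block each other.

\subsection{Related work}

\paragraph{Simultaneous approaches.}
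Classical simultaneous intervals \cite{berk} and their one-sided refinements for selected means \cite{venter,bhs} have widths that do not adapt to $\theta$. Locally simultaneous inference \cite{lsi} and the zoom correction \cite{zoom} do adapt, but they count candidates that have almost no chance of winning.

\begin{example}
Let $\Sigma=I$, $q=\sqrt{2\log m}$, $\theta_1=0$, and $\theta_j=-1.5q$ for $j\geq2$. Each $j\ge2$ beats the first candidate with probability at most $m^{-9/8}$, and $\E T^2\to1$. With probability tending to one, all observed gaps are below $3q$. Both methods make a full multiplicity correction when all gaps are below about $4q$ (see \cite{lsi} and the union-bound version in \cite{zoom}). Their corrections therefore grow like $\sqrt{2\log m}$, while ours stay bounded.
\end{example}

\paragraph{Conditional approaches.}
The polyhedral method \cite{lee} gives coverage conditional on the winner. Its intervals have infinite expected length \cite{kl}, and this is a property of the guarantee itself \cite{hoff,qu}. The hybrid method \cite{akm} gives up conditional coverage and caps the length at that of a simultaneous interval. Neither method has the property in Theorem~\ref{thm:main}.

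\begin{example}
Let $Y\sim\cN(0,1)$ and $X_i=g_iY-g_i^2/2$, where $g_i=i/k$ for $i\le k$. Add $k$ independent unit-variance candidates with mean $-k$. Then $\E T^2\le1+o(1)$. When $Y\in[1/2,3/4]$, the selection event confines $Y$ to an interval of length $1/k$. If $Y$ is near the middle of that interval, the conditional pivot stays near $1/2$ over a range of order $k$ of hypothesized means. So, with probability bounded away from zero, the conditional interval has length at least of order $k$, and the hybrid interval has length of order $\sqrt{\log k}$.
\end{example}

Randomizing the selection shortens conditional intervals but changes the winner \cite{bakshi,ry}. We keep the exact winner and ask for unconditional coverage, as do \cite{lsi,zoom} and the hybrid method.

\paragraph{Other related work.}
Stein's formula \cite{stein} writes the bias of a discontinuous selection rule as an integral over the boundaries between selections \cite{tib,mh}. Our identity converts this boundary integral into a statistic. The finite-difference bias estimate in Section~\ref{sec:sharp} is essentially due to Ito et al.\ \cite{ito} and Gupta et al.\ \cite{gupta}, who obtain error bounds under stability or weak-coupling conditions. What we add is a confidence bound and an oracle inequality without such conditions. That proof averages over the Gaussian splitting used in data fission \cite{ry,leiner}. Our lower bound hides a sparse mixture in a crowd, in the manner of \cite{dj}. Worst-case bounds on the winner's bias are studied in \cite{rz,vbm}. We know of no earlier confidence interval for the winner with an oracle inequality at every $\theta$.

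\section{Adaptive inference on the winner: general theory}

\subsection{Preliminaries}

Let $\xi=X-\theta$, $\sigma_i^2=\Sigma_{ii}$, $\sigma=\max_i\sigma_i$, and $h(x)=\max_ix_i$. We write $p$ for the density of $X$, $\phi$ and $\bar\Phi$ for the standard normal density and upper tail, and $x_\pm=\max(\pm x,0)$. We assume that $m\ge2$ and that $\Sigma$ is positive definite. No constant depends on the eigenvalues of $\Sigma$, so a singular problem can be treated by adding an arbitrarily small amount of independent noise before selecting.

\begin{lemma}\label{lem:upper}
(a) $P\{T<-z\sigma_\ih\}\le\bar\Phi(z)$ for all $z$. \ (b) $\E T\ge0$ and $\E\sigma_\ih\le2\sqrt{2\pi}\,\E T_+$.
\end{lemma}

\begin{proof}
(a) Let $j$ maximize $\theta_j-z\sigma_j$. If $T<-z\sigma_\ih$, then $X_j\le X_\ih<\theta_\ih-z\sigma_\ih\le\theta_j-z\sigma_j$. This has probability $\bar\Phi(z)$.

(b) Let $j$ maximize $\theta_j$. Then $T\ge\xi_j$, so $\E T\ge0$ and $\E T_+\ge\sigma_j/\sqrt{2\pi}$. For an independent copy $\xi'$ of $\xi$,
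\[
h(\theta+\xi')\ge\theta_\ih+\max(\xi'_\ih,\xi'_j)\ge\theta_\ih+(\xi'_\ih)_+-(\xi'_j)_- .
\]
The left side has mean $\E\theta_\ih+\E T$. Hence $\E T\ge(\E\sigma_\ih-\sigma_j)/\sqrt{2\pi}$. Add the two bounds.
\end{proof}

Part (a) is the asymmetry noted for independent estimates in \cite{venter,bhs}. It shows that if $w$ is valid at level $\alpha$, then
\[
[\,X_\ih-w,\ X_\ih+z\sigma_\ih\,]
\]
covers $\theta_\ih$ with probability at least $1-\alpha-\bar\Phi(z)$. By part (b), the upper arm has expected length of order $\E|T|$. It remains to construct $w$.

\subsection{General construction}

We follow a set $S$ of $\ell$ tied leaders. We need two cases: $\ell=1$ with arbitrary $\Sigma$, and $\ell=2$ with all $\sigma_i=1$. For a nonempty $S\subseteq[m]$, let
\[
C_S=\{x\in\R^m:\ x_i=h(x)\text{ for all }i\in S\}.
\]
Integrals over $C_S$ use Lebesgue measure in the coordinates $h(x)$ and $(x_k)_{k\notin S}$. For $|S|=\ell$, define
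\[
v_S=\frac1\ell\sum_{i\in S}\Sigma e_i,\qquad
\xi_S(x)=\frac1\ell\sum_{i\in S}(x_i-\theta_i),\qquad
d_S=\begin{cases}1,&\ell=1,\\1-\Sigma_{ij},&S=\{i,j\}.\end{cases}
\]
The coordinates of $v_S$ in $S$ are equal, so moving along $v_S$ keeps the leaders tied. The derivative of $p$ along $v_S$ is $-\xi_Sp$. For $U=S\cup\{k\}$ with $k\notin S$, put
\[
a(S,U)=d_S\,(v_{S,i}-v_{S,k}),\qquad i\in S.
\]
When we move in the direction $-v_S$, candidate $k$ gains on the leaders exactly when $a(S,U)>0$.

\begin{lemma}\label{lem:geom}
Let $|U|=\ell+1$. The numbers $a(S,U)$, over $S\subset U$ with $|S|=\ell$, have a positive sum. If $a(S',U)<0$ for some $S'$, then every other $S$ has $a(S,U)>0$ and $\mathrm{Var}\,\xi_S(X)>\mathrm{Var}\,\xi_{S'}(X)$.
\end{lemma}

\begin{proof}
For $U=\{i,j\}$ the numbers are $\sigma_i^2-\Sigma_{ij}$ and $\sigma_j^2-\Sigma_{ij}$, with sum $\mathrm{Var}(X_i-X_j)>0$. If the second is negative, then $\sigma_j^2<\Sigma_{ij}\le\sigma_i\sigma_j$, so $\sigma_j<\sigma_i$.

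For $|U|=3$, let $A,B,C$ be the three values of $d_S$. The pair with $d_S=A$ has $a(S,U)=A(B+C-A)/2$ and variance $1-A/2$. The sum is $AB+BC+CA-(A^2+B^2+C^2)/2$. This is positive by Heron's formula, because $\sqrt A,\sqrt B,\sqrt C$ are the sides of a nondegenerate triangle. A negative value means $A>B+C$, which gives the remaining claims.
\end{proof}

If such an $S'$ exists, we call it the \emph{successor} at $U$ and set
\[
r_U=\frac{|a(S',U)|}{\sum_{S\ne S'}a(S,U)}\in(0,1).
\]
Otherwise we set $r_U=0$. Fix rates $\kappa_S>0$. Starting from $x\in C_S$, move along $x-uv_S$ until the first time $u\geq0$ at which some $k$ with $a(S,S\cup\{k\})>0$ is tied with the leaders. Take the smallest such $k$ and let $U=S\cup\{k\}$. Define
\begin{equation}\label{eq:F}
F(x,S)=\frac{1-e^{-\kappa_Su}}{\kappa_S}+e^{-\kappa_Su}\,r_U\,F(x-uv_S,S'),
\end{equation}
where the second term is zero if $u=\infty$ or $r_U=0$. The recursion ends because the variance decreases at each step.

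In words, $F$ is the duration of a path, discounted at rate $\kappa_S$ and by the factor $r_U$ at each change of leaders. The path depends neither on $\theta$ nor on the rates. Hence $F$ is observable, it is nonincreasing in each rate, and $0\le F\le1/\min_S\kappa_S$.

Let $M$ be the finite measure on pairs $(x,S)$, with $|S|=\ell$ and $x\in C_S$, that has density $d_S\,p(x)$. For $\ell=1$ it is the law of $(X,\{\ih\})$. The next lemma is the core of the argument.

\begin{lemma}\label{lem:key}
For every $\theta$ and all positive rates,
\[
\int F\,(\xi_S+\kappa_S)\,dM=\int dM,\qquad
\int F^2\,(\xi_S+2\kappa_S)\,dM\le2\int F\,dM,\qquad
\int\xi_S\,dM\ge0 .
\]
\end{lemma}

\begin{proof}
Shifting $x$ by $\epsilon v_S$ within $C_S$ adds $\epsilon$ to $u$ and changes nothing else in \eqref{eq:F}. So $F(\cdot,S)$ is smooth along each line parallel to $v_S$, with derivative $1-\kappa_SF$.

Let $q\in\{0,1,2\}$, with $F^0=1$. Integrate the derivative of $d_S\,pF^q$ along these lines. For almost every line, each finite endpoint of its intersection with $C_S$ lies in exactly one face $C_U$, $U=S\cup\{k\}$. Parametrizing the lines by that face gives the Jacobian $|v_{S,i}-v_{S,k}|$. Summing over $S$, we get
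\begin{equation}\label{eq:flux}
\int\big[F^q\xi_S-qF^{q-1}(1-\kappa_SF)\big]dM=\sum_{|U|=\ell+1}\int_{C_U}p(x)\sum_{S\subset U}a(S,U)\,F(x,S)^q\,dx .
\end{equation}
For $q=0$ the right side is nonnegative by Lemma~\ref{lem:geom}.

Now let $q\in\{1,2\}$, and take $x\in C_U$ at which no candidate outside $U$ is tied for the lead. If $a(S,U)>0$, then $u=0$ in \eqref{eq:F}. If $U$ has no successor, every term of the inner sum therefore vanishes. If it has a successor $S'$, then $F(x,S)=r_UF(x,S')$ for $S\ne S'$, and the inner sum equals
\[
|a(S',U)|\,F(x,S')^q\,(r_U^{q-1}-1).
\]
This is zero for $q=1$ and nonpositive for $q=2$.
\end{proof}

The first identity gives both validity and adaptivity, when used with two different choices of rates.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$. Take $\ell=1$ and $\kappa_{\{i\}}=\sigma_i$, and let $F=F(X,\{\ih\})$. Then
\[
w_1=\frac{1.1}{\alpha F}
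\]
is a valid correction at level $\alpha$. Moreover, for every $\theta$ and every $y>0$,
\[
P_\theta\{w_1>y\}\le\frac{27\,\E_\theta|T|}{\alpha y}.
\]
\end{theorem}

\begin{proof}
Suppose that $\{j\}$ is the successor at $\{i,j\}$. Then $r_{\{i,j\}}=(\Sigma_{ij}-\sigma_j^2)/(\sigma_i^2-\Sigma_{ij})$, which is at most $\sigma_j/\sigma_i$ because $\Sigma_{ij}\le\sigma_i\sigma_j$. Induction in \eqref{eq:F} gives $\sigma_\ih F\le1$. Lemma~\ref{lem:key} says that $\E[F(T+\sigma_\ih)]=1$. By Lemma~\ref{lem:upper}(a),
\[
\E[F(T+\sigma_\ih)_+]\le1+\E(T/\sigma_\ih+1)_-\le1+\int_1^\infty\bar\Phi(z)\,dz<1.1 .
\]
Markov's inequality gives $P\{T>w_1\}\le\alpha$.

For the second claim, let $\epsilon>0$ and $\kappa=1/(2\epsilon)$. Let $F_\kappa$ be computed with the rates $\sigma_i+\kappa$. Then $F_\kappa\le F$ and $\kappa F_\kappa\le1$. By Lemma~\ref{lem:key},
\[
\E[1-\kappa F_\kappa]=\E[F_\kappa(T+\sigma_\ih)]\le\E(T+\sigma_\ih)_+/\kappa .
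\]
If $F\le\epsilon$, then $1-\kappa F_\kappa\ge1/2$. Markov's inequality and Lemma~\ref{lem:upper}(b) give
\[
P\{F\le\epsilon\}\le4\epsilon\,\E(T+\sigma_\ih)_+\le4\epsilon\,(1+2\sqrt{2\pi})\,\E|T| .
\]
Take $\epsilon=1.1/(\alpha y)$.
\end{proof}

The path has at most $m$ segments, and each takes $O(m)$ operations to find. The bound involves neither $m$ nor the largest variance, so adding candidates costs nothing unless it increases the winner's actual error.

\section{Expected length}

\subsection{Unequal variances}

A tail of order $1/y$ is not integrable. Capping $w_1$ at the Bonferroni correction repairs this at a small cost.

\begin{corollary}\label{cor:cap}
Compute $w_1$ at level $\alpha/2$, and let $\bar w_1=\min\{w_1,\sigma\sqrt{2\log(2m/\alpha)}\}$. Then $\bar w_1$ is valid at level $\alpha$. For a universal constant $C$ and every $\theta$,
\[
\E_\theta\bar w_1\le C\alpha^{-1}(\E_\theta|T|+\sigma)\log\log(2m).
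\]
\end{corollary}

\begin{proof}
Validity follows from a union bound. Let $c=54(\E|T|+\sigma)/\alpha$. The cap is at most $c\sqrt{\log(2m)}$, and $P\{\bar w_1>y\}\le\min(1,c/y)$. Integrating up to the cap gives $\E\bar w_1\le c\,(1+\frac12\log\log(2m))$.
\end{proof}

Both the $1/y$ tail and the factor $\log\log m$ are necessary. The next result applies to all intervals, including those that are randomized or do not contain $X_\ih$.

\begin{theorem}\label{thm:lower}
There are constants $c,y_0>0$ such that, for all large $m$, some diagonal $\Sigma$ with $\sigma=1$ has the following property. Let $I$ be any interval with $P_\theta\{\theta_\ih\in I\}\ge0.9$ for all $\theta$. Then there is a $\theta$ with
\[
\E_\theta T^2\le9\qquad\text{and}\qquad\E_\theta|I|\ge c\log\log m .
\]
Also, for each $y\in[y_0,(\log m)^{1/8}]$ there is a $\theta$ with $\E_\theta T^2\le9$ and $P_\theta\{|I|\ge y\}\ge0.01/y$.
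\end{theorem}

The hard instance compares many treatments with a status quo whose value is almost known. One treatment is as good as the status quo and the rest are far worse. When the good treatment wins by about $1/y$, it cannot be told apart from the luckiest member of a hidden group with mean $-y$.

\subsection{Equal variances}

The obstruction disappears when the variances are equal, as when one selects the largest z-statistic. Let all $\sigma_i=1$, with arbitrary correlations. Define
\[
D=\min_{k\ne\ih}\frac{X_\ih-X_k}{1-\Sigma_{\ih k}},
\]
and let $\jh$ attain the minimum. Thus $D$ is the distance to the truncation point in the polyhedral method, which yields a correction of order $1/D$ \cite{lee}. This is too large when just two candidates happen to be close. We therefore continue past the tie $z=X-D\,\Sigma e_\ih$ and lower the two leaders together. Let
\[
G=F(z,\{\ih,\jh\}),
\]
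computed with $\ell=2$ and all rates equal to one. This takes $O(m^3)$ operations.

\begin{theorem}\label{thm:equal}
Fix $\alpha\in(0,1)$, let $L=\log(2/\alpha)$, and suppose that all $\sigma_i=1$. Then
\[
w_2=\sqrt{2L}+\min\Big\{\frac LD,\ \frac{\sqrt{12/\alpha}}{G}\Big\}
\]
is a valid correction at level $\alpha$. For every $\theta$ and every $\beta\in(0,1)$,
\[
\E_\theta w_2\le16\sqrt{\E_\theta T^2/\alpha}\qquad\text{and}\qquad
P_\theta\big\{w_2\le\sqrt{2L}+L(1+T_+)/\beta\big\}\ge1-\beta .
\]
\end{theorem}

The last bound comes from the polyhedral term alone. It compares $w_2$ with the realized error, and hence with every competitor. If $w$ is any valid correction, then $w_2\le\sqrt{2L}+L(1+w_+)/\beta$ with probability at least $1-\alpha-\beta$. The bound on $\E w_2$ requires the new statistic $G$.

\section{Corrections with leading constant one}\label{sec:sharp}

\subsection{Parametric case}

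When the bias is many standard errors, constant factors matter. Let
\[
f(s)=\E h(\theta+s\xi),\qquad b(s)=f'(s),\qquad s>0 .
\]
The function $f$ is convex, and $b(s)$ is the mean of $\xi_i$ at the winner $i$ of $\theta+s\xi$. So $b$ is nonnegative and nondecreasing, and $b(1)=\E T$. Write $H_v(x)=\E h(x+\sqrt v\,W)$ with $W\sim\cN(0,\Sigma)$, which can be evaluated by simulation. For $\lambda>0$, define
\[
\hat b_\lambda=\frac{H_{2\lambda+\lambda^2}(X)-h(X)}{\lambda}\ \ge0 .
\]
Its mean is $(f(1+\lambda)-f(1))/\lambda$, which is at most $b(1+\lambda)$.

\begin{lemma}\label{lem:pivot}
Let $Q_\lambda=h(X+\lambda\xi)-H_{2\lambda+\lambda^2}(X)$. Then $T\le\hat b_\lambda+Q_\lambda/\lambda$, and for all $y>0$,
\[
P\{Q_\lambda/\lambda>y\}\le\exp\Big(-\frac{y^2}{2\sigma^2(1+1/\lambda)}\Big).
\]
This also holds for singular $\Sigma$.
\end{lemma}

\begin{proof}
The first claim is the inequality $h(X+\lambda\xi)\ge X_\ih+\lambda T$.

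Take $W$ independent of $X$ and let $\tilde X=X+\sqrt\lambda\,W$. The difference $X+\lambda\xi-\tilde X=\lambda\xi-\sqrt\lambda\,W$ is independent of $\tilde X$ and has covariance $(\lambda+\lambda^2)\Sigma$. Put $\tilde Q=h(X+\lambda\xi)-H_{\lambda+\lambda^2}(\tilde X)$.

A $K$-Lipschitz function $g$ of a standard Gaussian vector satisfies $\E e^{t(g-\E g)}\le e^{t^2K^2/2}$ \cite[Theorem 5.5]{blm}. Applying this given $\tilde X$ yields $\E e^{t\tilde Q}\le e^{t^2(\lambda+\lambda^2)\sigma^2/2}$. Since $\E[\tilde Q\mid X]=Q_\lambda$, Jensen's inequality gives the same bound for $Q_\lambda$. Now apply Chernoff's bound.
\end{proof}

\begin{theorem}\label{thm:sharp}
Fix $\alpha\in(0,1)$. Let $L_k=\log(2^{k+1}/\alpha)$ and $c_k=\sqrt{2(1+2^k)L_k}$. Then
\[
w_3=\min_{k\ge0}\big\{\hat b_{2^{-k}}+\sigma c_k\big\}
\]
is a valid correction at level $\alpha$, and the following hold for every $\theta$ and $\Sigma$.
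\begin{enumerate}
\item[(a)] $\E|w_3-T|\le\min_{k\ge0}\{b(1+2^{-k})-b(1)+\sigma c_k\}+5\sigma$.
\item[(b)] Consider the problems $X\sim\cN(\theta,s^2\Sigma)$ for $s>0$. Let $B=B(s)=b(s)/\sigma$, so that $\E T=s\sigma B$. For every $\delta\in(0,1)$ there is a set $\mathcal E\subset(0,\infty)$ with $\int_{\mathcal E}ds/s\le\delta$ such that, for all $s\notin\mathcal E$,
\[
\E|w_3-T|\le C\sqrt{\frac{\log(2/(\alpha\delta))}{\delta}}\ \ s\sigma\,(1+B)^{1/3}\log(e+B).
\]
Here $C$ is a universal constant.
\end{enumerate}
\end{theorem}

Every valid correction is at least $T$ with probability $1-\alpha$. So, outside $\mathcal E$, no method can improve on $w_3$ by more than a lower-order term, except with probability about $\alpha$. Equivalently, the lower confidence bound $X_\ih-w_3$ estimates $\theta_\ih$ with an error of smaller order than the bias. The set $\mathcal E$ consists of the noise levels at which the bias rises abruptly. Theorem~\ref{thm:lower} shows that it cannot be removed.

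\subsection{Nonparametric case}

The bootstrap correction needs neither exact normality nor a known covariance. Let $Y_1,\dots,Y_n$ be i.i.d.\ vectors in $[0,1]^m$, such as the scores of $m$ predictors on $n$ observations. Put $X=n^{-1/2}\sum_lY_l$, $\theta=\E X$ and $\Sigma=\mathrm{Cov}(Y_1)$. Let $f$ and $b$ refer to the model $\cN(\theta,\Sigma)$, with $b$ the right derivative if $\Sigma$ is singular.

\begin{corollary}\label{cor:np}
Fix $\alpha,\lambda\in(0,1)$ and let $c=\sqrt{(1+1/\lambda)\log(1/\alpha)/2}$. Let $w=\hat b_\lambda+c$, where $\hat b_\lambda$ is computed with the sample covariance. If $\log^7m=o(n)$, then, uniformly over all distributions on $[0,1]^m$ as $n\to\infty$,
\[
P\{T\le w\}\ge1-\alpha-o(1),\qquad\E(w-T)\le b(1+\lambda)-b(1-\lambda)+c+o(1).
\]
\end{corollary}

\section{Discussion}

\subsection{Combining the corrections}

The minimum of several corrections, each computed at a share of the level $\alpha$, is valid. It inherits all of their upper bounds. One interval can therefore have the guarantees of Theorems~\ref{thm:main} and \ref{thm:equal} at every parameter, and the leading constant one wherever Theorem~\ref{thm:sharp} applies. It can also be capped by a locally simultaneous or zoom correction. We have not studied numerical performance.

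\subsection{What remains open}

The bounds on $w_1$ and $\E w_2$ grow polynomially in $1/\alpha$, and we do not know whether this is necessary. For unequal variances, Theorem~\ref{thm:main} compares $w_1$ with $\E|T|$, which rare large errors can inflate. We do not know whether a comparison with the realized error holds at every $\theta$ in that case.

Our oracle inequalities concern the correction to the reported estimate. Under special covariance structures, an interval that excludes $X_\ih$ may be shorter. Finally, our results cover the value of the criterion that was maximized. Other targets, such as coefficients after the LASSO, need further ideas.

\appendix
\section{Deferred proofs}

We use Mills' ratio $R(t)=\bar\Phi(t)/\phi(t)=\int_0^\infty e^{-ut-u^2/2}\,du$. For all real $t$ and $u\ge0$,
\begin{equation}\label{eq:mills}
tR(t)\le1,\qquad R(t)\ge\frac1{1+t_+},\qquad R(t)\ge t_-,\qquad e^{-ut-u^2/2}\le1+\frac{uR(t)}2 .
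\end{equation}
The first two are standard. The third holds because $R$ is convex and $R'(0)=-1$. The fourth is trivial for $t\ge0$. For $t<0$, the derivative of its left side in $u$ is $-(t+u)\phi(t+u)/\phi(t)\le\phi(1)/\phi(t)\le2\phi(1)R(t)\le R(t)/2$.

\subsection{Proof of Theorem \ref{thm:lower}}

\paragraph{The instance.}
Let $N=m-1$, and let $\tau>1$ solve $N\tau\phi(\tau)=1$. Then $\tau\sim\sqrt{2\log m}$ and $N\bar\Phi(\tau)\le\tau^{-2}$. The candidates are independent and indexed by $0,\dots,N$. Throughout, $X_0\sim\cN(-1/\tau,\tau^{-4})$, and the other candidates have variance one.

For $k\ge1$, let $\theta^{(k)}$ have $\theta_k=0$ and $\theta_l=-\tau$ for the other $l\ge1$. Such an $l$ can win only if $\xi_l\ge\tau-2/\tau$ or $X_0\le-2/\tau$. The second event has probability $\bar\Phi(\tau)$. Since $\phi(\tau-2/\tau)\le e^2\phi(\tau)$, under $\theta^{(k)}$ we have
\[
\E T^2\le\tau^{-4}+1+N\int_{\tau-2/\tau}^\infty x^2\phi(x)\,dx+N\bar\Phi(\tau)\le1+e^2+o(1)\le9 .
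\]
Let $Q_0$ be the uniform mixture over the $\theta^{(k)}$.

\paragraph{The alternatives.}
Let $y\in[y_0,\tau^{1/4}]$ and $\mu\in\{y,2y\}$, where $y_0\ge1$ is chosen below. All $o(1)$ terms are uniform in $y$. Under $Q_\mu$ the means $\theta_1,\dots,\theta_N$ are i.i.d. Each equals $-\mu$ with probability $\epsilon=1/(N\bar\Phi(\mu))=o(1)$, and $-\tau$ otherwise.

Consider the event that exactly one observation is positive, that its index $K$ is at least $1$, and that $\theta_K=-\mu$. Its probability is
\[
\big(1-1/N-(1-\epsilon)\bar\Phi(\tau)\big)^{N-1}\big(1-\bar\Phi(\tau)\big)=e^{-1}+o(1).
\]
Given this event, the target is $-\mu$ and three objects are independent. The index $K$ is uniform. The value $X_K$ has density $\psi_\mu(x)=\phi(x+\mu)/\bar\Phi(\mu)$ on $x>0$. The remaining observations have the law $\nu_\mu$ obtained by conditioning each of them to be nonpositive. Let $\nu_0$ be the corresponding law when all remaining $l\ge1$ have mean $-\tau$.

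We claim that $\nu_\mu$ and $\nu_0$ are $o(1)$ apart in total variation. On $x\le0$, put $g_0(x)=(1-\epsilon)\phi(x+\tau)$ and $g_1(x)=\epsilon\phi(x+\mu)$. Each coordinate $l\ge1$ has density proportional to $g_0+g_1$ under $\nu_\mu$ and to $g_0$ under $\nu_0$. We have
\[
\big(\sqrt{g_0+g_1}-\sqrt{g_0}\big)^2\le\min(g_1,g_1^2/g_0)\le g_1^{3/2}g_0^{-1/2}.
\]
The logarithmic derivative of the right side is $\tau/2-3\mu/2-x\ge\tau/4$. Also $g_1(0)\le(1+\mu)/N$ by \eqref{eq:mills}, and $g_0(0)\ge1/(2N\tau)$. So its integral over $x\le0$ is at most
\[
\frac4\tau\Big(\frac{1+\mu}N\Big)^{3/2}(2N\tau)^{1/2}=O(\tau^{-1/8}/N).
\]
Since $\int g_0\to1$, normalizing multiplies this bound by at most $4+o(1)$. Squared Hellinger distance is subadditive over products, which proves the claim.

\paragraph{Coverage forces length.}
Generate data with $K$ uniform, $X_K=x>0$, and the rest drawn from $\nu_0$. Let $\pi_\mu(x)$ be the probability that $-\mu\notin I$, and let $\pi(x)$ be the probability that $|I|\ge y$. Then $\pi\ge1-\pi_y-\pi_{2y}$. Coverage under $Q_\mu$ and the claim give $\int\psi_\mu\pi_\mu\le0.1e+o(1)$.

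Let $\psi=\min(\psi_y,\psi_{2y})$ on $(0,1]$, and $\psi=0$ elsewhere. Substituting $x=t/y$ and using Fatou's lemma,
\[
\liminf_{y\to\infty}\int\psi\ \ge\ \int_0^\infty\min(e^{-t},2e^{-2t})\,dt=\frac34 .
\]
Choose $y_0$ so that $\int\psi\ge0.7$ for $y\ge y_0$. Then $\int\psi\pi\ge0.7-0.2e-o(1)\ge0.15$. On $(0,1]$ we have $\psi\le1+y\le2y$ and $\phi\ge0.24$. Under $Q_0$, restrict to the event that only the candidate with mean zero is positive. This gives
\[
Q_0\{|I|\ge y\}\ge(1-o(1))\int_0^1\phi\pi\ \ge\ (1-o(1))\frac{0.24\cdot0.15}{2y}\ \ge\ \frac{0.01}y .
\]
For large $m$ we have $\tau^{1/4}\ge(\log m)^{1/8}$. The mixture $Q_0$ does not depend on $y$, so integrating over $y$ gives $\E_{Q_0}|I|\ge c\log\log m$. Each bound under $Q_0$ holds under at least one $\theta^{(k)}$. \qed

\subsection{Proof of Theorem \ref{thm:equal}}

\paragraph{The joint law.}
Let $M$ be the measure for $\ell=2$, and write $G$ also for the function $F$ with unit rates, so that $G\le1$. At a point $(z,\{i,j\})$, let $t_1=z_i-\theta_i$ and $t_2=z_j-\theta_j$. For the observed data let $t=z_\ih-\theta_\ih$, so that $T=t+D$.

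Up to null sets, the map $(z,u)\mapsto z+u\Sigma e_i$ is a bijection from $\bigcup_jC_{\{i,j\}}\times(0,\infty)$ onto $C_{\{i\}}$. Its Jacobian is $1-\Sigma_{ij}=d_{\{i,j\}}$. Also $p(z+u\Sigma e_i)=p(z)e^{-u(z_i-\theta_i)-u^2/2}$. Therefore
\begin{equation}\label{eq:law}
\E\,g(G,t,D)=\int\sum_{r=1,2}\int_0^\infty g(G,t_r,u)\,e^{-ut_r-u^2/2}\,du\,dM .
\end{equation}
In particular, given $(G,t)$, the error $T$ is a standard normal variable conditioned to exceed $t$.

Take $g=1$ in \eqref{eq:law}, and then $g=(t+u)^2-1$, whose inner integral is $t_r$. With the last part of Lemma~\ref{lem:key}, this gives
\begin{equation}\label{eq:mass}
\int\big(R(t_1)+R(t_2)\big)dM=1,\qquad\E T^2=1+2\int\xi_S\,dM\ge1 .
\end{equation}
Put $\eta=1+((t_1)_++(t_2)_+)/2$ and $\zeta=((t_1)_-+(t_2)_-)/2$, so that $\xi_S=\eta-1-\zeta$. By \eqref{eq:mills} and convexity of $1/x$, the sum $R(t_1)+R(t_2)$ is at least $2/\eta$ and at least $2\zeta$. Hence
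\begin{equation}\label{eq:half}
\int\eta^{-1}dM\le\frac12,\qquad\int\zeta\,dM\le\frac12 .
\end{equation}

\paragraph{Validity.}
Let $A=\int G^2\eta\,dM$, which is finite. The second part of Lemma~\ref{lem:key}, \eqref{eq:half} and Cauchy--Schwarz give
\[
A\le2\int G\,dM+\int\zeta\,dM\le\sqrt{2A}+\frac12 .
\]
So $A\le3$. By \eqref{eq:law} and $tR(t)\le1$,
\[
\E[G^2t_+^2]\le\int G^2\big((t_1)_++(t_2)_+\big)dM\le2A\le6 .
\]
Thus $t_+\le\sqrt{12/\alpha}/G$ with probability at least $1-\alpha/2$.

Since $e^{x^2/2}\bar\Phi(x)$ is decreasing, the conditional law of $T$ gives $T\le\sqrt{t_+^2+2L}$ with probability at least $1-e^{-L}=1-\alpha/2$. On this event $T\le t_++\sqrt{2L}$. If $t\le0$, then $T\le\sqrt{2L}$. If $t>0$, then $D^2\le D(2T-D)=T^2-t^2\le2L$, so $T\le L/D+D/2\le L/D+\sqrt{2L}$. Hence $T\le w_2$ when both events hold.

\paragraph{Expected length.}
Let $0<\epsilon\le1/2$ and $\kappa=1/(2\epsilon)\ge1$. Let $G_\kappa$ be computed with all rates equal to $\kappa$. Then $G_\kappa\le G$ and $\kappa G_\kappa\le1$. Since $(\xi_S)_+\le\xi_S+\zeta$, \eqref{eq:mass} and \eqref{eq:half} give $\int(\xi_S)_+dM\le\E T^2/2$. The first part of Lemma~\ref{lem:key} now yields
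\[
M\{G\le\epsilon\}\le2\int(1-\kappa G_\kappa)\,dM=2\int G_\kappa\,\xi_S\,dM\le2\epsilon\,\E T^2 .
\]
By \eqref{eq:law}, the last inequality in \eqref{eq:mills}, and \eqref{eq:mass},
\[
P\{\max(D,G)\le\epsilon\}\le\int_{\{G\le\epsilon\}}\sum_{r=1,2}\Big(\epsilon+\frac{\epsilon^2R(t_r)}4\Big)dM\le4\epsilon^2\E T^2+\frac{\epsilon^2}4\le4.25\,\epsilon^2\,\E T^2 .
\]
The final bound is trivial for $\epsilon>1/2$. Integrating this tail gives $\E[1/\max(D,G)]\le2\sqrt{4.25\,\E T^2}$. Since $L\le\sqrt{12/\alpha}$ and $\sqrt{2L}\le1.3/\sqrt\alpha$,
\[
\E w_2\le\frac{1.3+2\sqrt{51\,\E T^2}}{\sqrt\alpha}\le16\sqrt{\E T^2/\alpha}.
\]

\paragraph{Realized error.}
Given $t$, the density of $D$ is $\phi(t+u)/\bar\Phi(t)$. This is at most $1/R(t)\le1+t$ if $t\ge0$, and at most $2\phi(0)<1$ if $t<0$. So $D\ge\beta/(1+t_+)$ with probability at least $1-\beta$. Finally, $t\le T$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

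Let $V_k=2^kQ_{2^{-k}}$. Lemma~\ref{lem:pivot} gives $P\{V_k>\sigma c_k\}\le e^{-L_k}=\alpha2^{-k-1}$, and a union bound proves validity.

(a) Integrating the tail bound of Lemma~\ref{lem:pivot},
\[
\E(T-w_3)_+\le\sum_{k\ge0}\E(V_k-\sigma c_k)_+\le\sum_{k\ge0}\frac{\sigma\sqrt{1+2^k}\,e^{-L_k}}{\sqrt{2L_k}}\le\sigma\sum_{k\ge0}2^{-(k+1)/2}\le2.5\sigma .
\]
For each $k$ we also have $\E(w_3-T)\le b(1+2^{-k})-b(1)+\sigma c_k$. Now use $|x|=x+2x_-$.

(b) The argument is a version of Borel's growth lemma for monotone functions. Let $\Lambda(x)=1+B(e^x)$, which is nondecreasing. For $j\ge0$, put $g_j=(j+1)2^{j/3}$, and let $\lambda_j=2^{-k_j}$ be the largest power of two not exceeding $\delta2^{-2j/3}/(4(j+1))$. Define
\[
\mathcal E_j=\{x:\ 2^j\le\Lambda(x)<2^{j+1},\ \ \Lambda(x+\lambda_j)-\Lambda(x)>g_j\}.
\]
Let $\Lambda_j$ be $\Lambda$ clipped to $[2^j,2^{j+1}+g_j]$. The function $\Lambda_j(x+\lambda_j)-\Lambda_j(x)$ is nonnegative and is at least $g_j$ on $\mathcal E_j$. Its integral over $\R$ is at most $\lambda_j(2^j+g_j)$. Hence
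\[
\sum_j|\mathcal E_j|\le\sum_j\lambda_j\Big(\frac{2^j}{g_j}+1\Big)\le\frac\delta4\sum_{j\ge0}\Big(\frac1{(j+1)^2}+\frac{2^{-2j/3}}{j+1}\Big)\le\delta .
\]
Let $\mathcal E=\{s:\log s\in\bigcup_j\mathcal E_j\}$. For $s\notin\mathcal E$, choose $j$ with $2^j\le1+B(s)<2^{j+1}$. Since $1+\lambda_j\le e^{\lambda_j}$, part (a) at noise level $s$ gives
\[
\E|w_3-T|\le s\sigma\,(g_j+c_{k_j}+5).
\]
We have $2^{k_j}\le8(j+1)2^{2j/3}/\delta$, and so $L_{k_j}\le C(j+1)\log(2/(\alpha\delta))$. Thus $c_{k_j}\le Cg_j\sqrt{\log(2/(\alpha\delta))/\delta}$. Finally, $g_j\le C(1+B)^{1/3}\log(e+B)$. \qed

\subsection{Proof of Corollary \ref{cor:np}}

For two Gaussian vectors in $\R^m$ with equal means, the expected maxima differ by at most $\sqrt{\gamma\log m}$, where $\gamma$ is the largest difference between the variances of corresponding pairwise differences \cite{chat}. By Hoeffding's inequality, the largest entrywise error of the sample covariance has mean $O(\sqrt{\log m/n})$. Replacing the sample covariance by $\Sigma$ therefore changes $\hat b_\lambda$ by $O((\log^3m/n)^{1/4})=o(1)$ in $L^1$. So we may use $\Sigma$.

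We next replace $\xi$ by a Gaussian vector, using the smooth maximum as in \cite{cck}. Fix $\Delta>0$, let $\beta=\log m/\Delta$, and put $h_\beta(x)=\beta^{-1}\log\sum_ie^{\beta x_i}$. Then $0\le h_\beta-h\le\Delta$. The absolute partial derivatives of $h_\beta$ of orders one, two and three sum to at most $1$, $2\beta$ and $6\beta^2$.

Use $h_\beta$ in place of $h$ in $Q_\lambda$, in $H_{2\lambda+\lambda^2}(\theta+\xi)$, and in $h(\theta+s\xi)$ for $s\in\{1-\lambda,1\}$. These functions of $\xi$, and their compositions with a fixed smooth step function, have third derivatives with absolute sum $O_\Delta(\log^2m)$. Replace the $n$ summands of $\xi$ one at a time by Gaussian vectors with the same covariance. Such a vector has $\E\|\cdot\|_\infty^3=O(n^{-3/2}\log^{3/2}m)$, and the original summands are bounded by $n^{-1/2}$. By Taylor's theorem, each expectation changes in total by $O_\Delta(n^{-1/2}\log^{7/2}m)=o(1)$.

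Letting $\Delta\to0$ slowly, we draw two conclusions. First, the tail bound of Lemma~\ref{lem:pivot} holds with $\sigma=1/2$, up to $o(1)$ errors in the threshold and in the probability. The inequality $T\le\hat b_\lambda+Q_\lambda/\lambda$ is deterministic, so coverage follows. Second, $\E\hat b_\lambda\le b(1+\lambda)+o(1)$. Since $\lambda T\ge h(\theta+\xi)-h(\theta+(1-\lambda)\xi)$, we also have
\[
\E T\ge\frac{f(1)-f(1-\lambda)}\lambda-o(1)\ge b(1-\lambda)-o(1).
\]
Subtracting gives the bound on $\E(w-T)$. \qed

\end{document}
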